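\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{facts}[Def]{Facts}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smax}{\sigma_{\max}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Spectrahedra with All Nodes on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 14M12, 14P25; Secondary: 15A22, 90C22}

\begin{abstract}
A general three-dimensional spectrahedron defined by $n\times n$ matrices is bounded by an algebraic surface with $\binom{n+1}{3}$ complex nodes. For $n\leq 5$ it is known that all of them can be real and lie on the spectrahedron. We prove that, for $n\geq3$, this is possible if and only if $n\not\equiv 2\pmod 4$. In the remaining degrees we place all but $n-1$ nodes on the spectrahedron. The examples are block tridiagonal pencils with couplings of rank one, built from quartic spectrahedra that are almost circumscribed about a common sphere. As a consequence, we obtain two-parameter families of real symmetric matrices with the maximal finite number of eigenvalue crossings, all of which involve the smallest eigenvalue.
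\end{abstract}
\maketitle

\section{Introduction}
Spectrahedra, the linear sections of the cone of positive semidefinite matrices, are studied in optimization, in convex geometry and in real algebraic geometry. Three is the smallest dimension in which they can have singularities that survive perturbation. The algebraic boundary of a general three-dimensional spectrahedron of $n\times n$ matrices is a \emph{symmetroid}: a determinantal surface of degree $n$ with $\binom{n+1}{3}$ nodes, which are the matrices of corank two \cite{HT}. A node may be non-real, real and indefinite, or semidefinite. Only in the last case is it a corner of the spectrahedron. How many corners can there be?

For $n=3$ the elliptope has all four nodes on its boundary. Sturmfels asked whether the same can happen for the ten nodes of a quartic. Degtyarev and Itenberg \cite{DI} proved that it can, using the Torelli theorem for K3 surfaces, and Ottem, Ranestad, Sturmfels and Vinzant \cite{ORSV} gave explicit matrices. Brysiewicz, Kozhasov and Kummer \cite{BKK} found a quintic with all twenty nodes on the boundary by a certified numerical search. They also formulated the problem of locating the nodes in arbitrary degree and showed that the number of corners is even. All nodes can be real in every degree \cite[Proposition~5.2]{BKL}, but we are not aware of any $n\geq6$ for which the maximal number of corners has been determined.

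In this paper we determine this number for all $n\not\equiv2\pmod 4$: it is $\binom{n+1}{3}$. For $n\equiv 2\pmod4$ the number of nodes is odd, so they cannot all be corners once $n\geq 6$. Thus the analogue of Sturmfels's question is answered in every degree. For $n\equiv2\pmod4$ we do not find the exact maximum. We show that it lies between $\binom{n+1}{3}-n+1$ and $\binom{n+1}{3}-1$.

The result can be read as a statement in real enumerative geometry: the variety of symmetric matrices of corank two has a transversal linear section all of whose points are real and, in addition, semidefinite. In semidefinite programming, the corners are the solutions of corank two, and each of them is optimal for an open set of cost functions. In spectral theory, they are the conical intersections of the two lowest eigenvalues. Our examples are far from typical, since a random symmetroid in the model of \cite{BKL} has on average only $\binom n2$ real nodes in projective space.

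We now describe the construction. In Section~\ref{sec:chains} we arrange pencils in a block tridiagonal matrix with small couplings of rank one. The effective coupling between two blocks then factors into one term for each of the two and one for each block between them, and its zeros give rise to nodes (Proposition~\ref{prop:chain}). For $1\times1$ blocks this reflects the familiar fact that a tridiagonal matrix has a multiple eigenvalue only if an off-diagonal entry vanishes, which was used to locate eigenvalue crossings in \cite{KG}. The factors are entries of adjugate matrices. We count their zeros by means of contact curves, as in the method of Dixon \cite{Dix} and its real versions in \cite{PV,KS}.

The difficulty is that all these zeros must lie on the boundary of the intersection of the spectrahedra of the blocks. Section~\ref{sec:blocks} provides blocks for which this can be arranged. The main one is a quartic, see Proposition~\ref{prop:quartic}. It almost touches a given sphere along two circles, its ten nodes are concentrated near one point of the sphere, and the relevant entry of its adjugate is close to the square of the equation of the sphere. The last property forces the zeros towards the points where circles of different blocks cross, and no third block hides such a point.

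Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. Its proof uses no machine computation and also covers the known cases. In Section~\ref{sec:appl} we show that all smaller even numbers of corners occur for $n\geq4$, and we derive the consequences for eigenvalue crossings and joint numerical ranges. Some open questions are collected at the end.

\section{Preliminaries and Definitions}
\subsection{Spectrahedra and symmetroids}
A \emph{pencil} of size $n$ is a matrix $A(x)=x_0A_0+\ldots+x_3A_3$ with real symmetric $n\times n$ matrices $A_i$. Its \emph{symmetroid} is the zero set of $\det A$ in $\pp^3$, and its \emph{spectrahedron} is the set of points of $\pp^3(\R)$ at which $A$ is semidefinite. We call $A$ \emph{spectrahedral} if it is definite at some point. Throughout, we write
\[
\delta(n)=\binom{n+1}{3}=\frac{n^3-n}{6}.
\]
For $n\geq3$ let $W$ be the projective variety of complex symmetric $n\times n$ matrices of corank at least two. It has codimension three and degree $\delta(n)$, and it is smooth outside the locus of corank at least three, which has codimension six \cite{HT}. A pencil is \emph{transversal} if it parametrizes a three-plane that meets $W$ transversally in $\delta(n)$ points, and if these points are the only singularities of the symmetroid. They are called its \emph{nodes}. A general pencil is transversal.

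\begin{Def}
For a transversal pencil $A$ let $\sigma(A)$ be the number of nodes on its spectrahedron. We denote by $\smax(n)$ the maximum of $\sigma(A)$ over all transversal spectrahedral pencils of size $n$.
\end{Def}

\begin{facts}\label{facts:bkk}
For $n\geq3$ the number $\sigma(A)$ is even. For $n\geq4$ there is a nonempty open set of spectrahedral pencils with $\sigma(A)=0$. See \cite[Corollary~2.4 and Lemma~2.5]{BKK}.
\end{facts}

\subsection{Positive nodes}
A common zero of three analytic functions on an affine chart of $\pp^3$ is \emph{simple} if their differentials are linearly independent there. A real simple zero of real functions persists under small real perturbations.

\begin{Def}
A vector $0\neq x\in\R^4$ is a \emph{positive node} of $A$ if $A(x)$ is positive semidefinite with two-dimensional kernel $K$ and the linear map $\R^4\to\Sym^2K^*$, $x'\mapsto A(x')|_K$, is surjective. We do not distinguish between positive multiples of $x$.
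\end{Def}

The surjectivity means that the pencil is transversal to $W$ at $x$. We will check it as follows. Suppose that near $x$, possibly after an analytic congruence, $A$ has a positive definite principal submatrix of size $n-2$, and let $S$ be the corresponding $2\times2$ Schur complement. Then $A(x)$ is positive semidefinite of corank two if and only if $S(x)=0$, and in that case the differential of $S$ is the map above. So $x$ is a positive node if and only if it is a simple common zero of the three entries of $S$. In particular, $A$ is positive definite at some points near a positive node. Since simple zeros persist and transversal pencils are dense, we obtain the following.

\begin{lem}\label{lem:perturb}
If some pencil of size $n\geq3$ has $N\geq1$ positive nodes, then $\smax(n)\geq N$.\qed
\end{lem}

\subsection{Contact curves}
Let $B$ be a pencil of size $r$. Near a point where $B$ has corank one, we let $v$ be a nowhere vanishing analytic vector that spans the kernel of $B$ along the symmetroid, for instance a suitable column of $\adj(B)$. Along the symmetroid, $\adj(B)$ is a unit times $vv^T$.

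\begin{lem}\label{lem:contact}
Let $r\geq2$, let $0\neq q\in\R^r$ and let $p$ be a vector of $r$ linear forms. Put $f=\det B$ and $g=q^T\adj(B)p$. Let $h$ be a form of degree $d\geq1$ such that $f,g,h$ have $r^2d$ simple common zeros. Then $d\binom r2$ of these points are simple common zeros of $f,h,q^Tv$, and the other $d\binom{r+1}2$ are simple common zeros of $f,h,p^Tv$. At none of them do both $q^Tv$ and $p^Tv$ vanish.
\end{lem}

\begin{proof}
By B\'ezout's Theorem in the form of \cite[Example~12.3.1]{Ful}, there are no further common zeros. In particular, $f=g=0$ is a curve. At each of the given points the symmetroid is smooth, so $B$ has corank one, and modulo $f$ the function $g$ is a unit times $(q^Tv)(p^Tv)$. Hence exactly one of the two factors vanishes, and it vanishes simply on the curve $f=h=0$.

Let $\Gamma$ be the scheme defined by the entries of $\adj(B)q$. Its ideal contains $f$ and $g$. After a change of basis, these entries are the maximal minors of an $(r-1)\times r$ matrix of linear forms. By the Hilbert--Burch Theorem \cite[Theorem~20.15]{Eis}, $\Gamma$ is a Cohen--Macaulay curve of degree $\binom r2$. Near each point of $\Gamma\cap\{h=0\}$ it is a one-dimensional subscheme of the smooth curve $f=g=0$, and therefore equal to it. So $\Gamma$ meets $\{h=0\}$ transversally in $d\binom r2$ points. These are the points where $q^Tv=0$.
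\end{proof}

\subsection{The sphere}\label{subsec:sphere}
We use coordinates $(w,s,t,y)$ on $\R^4$ and put
\[
Q=yw-s^2-t^2,\qquad \Sigma=\{Q=0\}\subset\pp^3(\R).
\]
When signs matter, points near the sphere $\Sigma$ are represented by vectors with $w+y>0$. A \emph{circle} is a plane section of $\Sigma$ with more than one point. The map $(s,t)\mapsto(1,s,t,s^2+t^2)$ identifies the Euclidean plane with the complement of $(0,0,0,1)$ in $\Sigma$. Circles on $\Sigma$ correspond to circles and lines in this plane.

\section{Chains of pencils}\label{sec:chains}
In this section we join several pencils to a single one and locate positive nodes of the result.

\begin{Def}
A \emph{block} of size $r$ is a triple $(B,p,q)$ consisting of a pencil $B$ of size $r$, a vector $p$ of $r$ real linear forms and a vector $q\in\R^r$. The \emph{chain} of the blocks $(B_1,p_1,q_1),\ldots,(B_l,p_l,q_l)$ is the family of pencils
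\[
A_\eps=\begin{pmatrix}
B_1&\eps p_1q_2^T&&\\
\eps q_2p_1^T&B_2&\ddots&\\
&\ddots&\ddots&\eps p_{l-1}q_l^T\\
&&\eps q_lp_{l-1}^T&B_l
\end{pmatrix},\qquad \eps\in\R.
\]
\end{Def}

We write $r_j$ for the size of $B_j$ and $v_j$ for its local kernel vector. We put
\[
f_j=\det B_j,\qquad g_j=q_j^T\adj(B_j)p_j.
\]
Both are forms of degree $r_j$. For $i<k$, near a point where $B_i$ and $B_k$ have corank one, we define
\begin{equation}\label{eq:phi}
\varphi_{ik}=(p_i^Tv_i)\cdot g_{i+1}\cdots g_{k-1}\cdot(q_k^Tv_k).
\end{equation}
On the curve $f_i=f_k=0$ this function is well defined up to a unit.

\begin{prop}\label{prop:chain}
Let $0\neq x\in\R^4$ satisfy one of the following conditions.
\begin{enumerate}
\item It is a positive node of some $B_i$, and $B_j(x)$ is positive definite for all $j\neq i$.
\item For some $i<k$ the matrices $B_i(x)$ and $B_k(x)$ are positive semidefinite of corank one, all other $B_j(x)$ are positive definite, and $x$ is a simple common zero of $f_i,f_k,\varphi_{ik}$.
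\end{enumerate}
Then for all sufficiently small $\eps\neq0$ the pencil $A_\eps$ has a positive node $x_\eps$, with $x_\eps\to x$ as $\eps\to0$.
\end{prop}

\begin{proof}
In the first case $x$ is a positive node of $A_0$, and positive nodes persist.

In the second case we work in an affine chart around $x$. For $j=i,k$ choose an invertible analytic matrix $T_j$ such that $T_j^TB_jT_j=\diag(a_j,P_j)$, where $a_j$ is a scalar and $P_j$ is positive definite (or empty). Then $a_j$ is a unit times $f_j$, and we may take the first column of $T_j$ as $v_j$. We apply these two congruences to $A_\eps$ and move the rows and columns of $a_i$ and $a_k$ to the front. The result has the form
\[
\begin{pmatrix}\diag(a_i,a_k)+\eps F&\eps G^T\\ \eps G&P+\eps H\end{pmatrix}.
\]
Here $P$ is block diagonal and positive definite, and the nonzero entries of $F,G,H$ only link consecutive blocks of the chain. The Schur complement of $P+\eps H$ is
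\[
S=\diag(a_i,a_k)+\eps F-\sum_{\nu\geq0}(-1)^\nu\eps^{\nu+2}\,G^T(P^{-1}H)^\nu P^{-1}G .
\]
The coefficient of $\eps^d$ in $S_{12}$ is a sum over walks from $i$ to $k$ with $d$ steps of size $\pm1$. There is no such walk for $d<k-i$. For $d=k-i$ there is exactly one, and it contributes
\[
\pm(p_i^Tv_i)\prod_{i<j<k}\bigl(q_j^TB_j^{-1}p_j\bigr)\cdot(q_k^Tv_k)=\pm\frac{\varphi_{ik}}{f_{i+1}\cdots f_{k-1}}.
\]
Thus $S_{11}$, $S_{22}$ and $\eps^{i-k}S_{12}$ are analytic jointly in the point and in $\eps$. For $\eps=0$ they have a simple common zero at $x$. By the implicit function theorem they have a real simple common zero $x_\eps$ near $x$ for small $\eps$. For $\eps\neq0$ this is a positive node.
\end{proof}

Expanding $n^3-n$ for $n=\sum_j r_j$ gives the identity
\begin{equation}\label{eq:count}
\delta(n)=\sum_i\delta(r_i)+\sum_{i<k}\left(r_k\binom{r_i+1}{2}+r_i\binom{r_k}{2}+\sum_{i<j<k}r_ir_jr_k\right).
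\end{equation}
In view of Lemma~\ref{lem:contact}, the terms in the large bracket are the expected numbers of zeros of the factors of $\varphi_{ik}$ on the curve $f_i=f_k=0$. Our task is therefore to find blocks for which all these zeros, and all nodes of the individual blocks, satisfy the conditions of Proposition~\ref{prop:chain}.

\section{Blocks that touch a sphere}\label{sec:blocks}
If $e$ is a linear form cutting out a circle, then the quadric $Q+e^2=0$ touches $\Sigma$ from the outside along this circle. Our main block is a deformation of a pair of such quadrics. We also need one block of size three, which will be used at most once.

\subsection{The quartic block}
\begin{prop}\label{prop:quartic}
Let $E\neq E'$ be circles on $\Sigma$ that are tangent at a point $o$. There are linear forms $e,e'$ cutting out $E,E'$, a linear form $\omega$ that is positive on $\Sigma\setminus\{o\}$, and blocks $(B_{\eta,u},p_{\eta,u},q)$ of size four for $0<\eta<\frac16$ and $u>0$, such that the following holds for each fixed $\eta$ as $u\to0$.
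\begin{enumerate}
\item The pencil $B_{\eta,u}$ converges to a pencil $B_{\eta,0}$ with determinant $(Q+e^2)(Q+e'^2)$. At every point with $\omega>0$, the matrix $B_{\eta,0}$ is congruent to $\diag(Q+e^2,Q+e'^2,1,1)$.
\item The form $q^T\adj(B_{\eta,u})p_{\eta,u}$ converges to $(Q+\eta^2\omega^2)(Q+9\eta^2\omega^2)$.
\item For small $u$ the pencil $B_{\eta,u}$ has ten positive nodes, and they converge to $o$.
\end{enumerate}
\end{prop}

\begin{proof}
Stereographic projection from $o$ turns $E$ and $E'$ into parallel lines. Similarities of the plane are induced by linear maps preserving $Q$. We can therefore choose coordinates, again called $(w,s,t,y)$ in this proof only, in which
\[
Q=yw-s^2-2t^2,\qquad o=(0,0,0,1),
\]
the form $\omega=w$ is positive on $\Sigma\setminus\{o\}$, and the circles are cut out by $e=t$ and $e'=t-w$. Put $\tau=t-\eta w$ and $z=y-2\eta t+\eta^2w$, so that
\begin{equation}\label{eq:z}
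zw-s^2-\tau^2=Q+t^2.
\end{equation}
We define
\[
B_{\eta,u}=\begin{pmatrix}
z-2us&8\eta^2u^3\tau&s&\tau\\
8\eta^2u^3\tau&z-2t+w+2us&-\tau&s\\
s&-\tau&w+u^3s&2u^3\tau\\
\tau&s&2u^3\tau&w-u^3s
\end{pmatrix},
\]
\[
p_{\eta,u}=\left(\frac{t+3\eta w}{2u^3},\ y-6\eta t+13\eta^2w,\ -3\tau,\ s\right)^T,\qquad q=(0,1,0,0)^T.
\]
We compute in the chart $w=1$. The lower left and lower right $2\times2$ submatrices are $X$ and $Y=I+u^3N$, where
\[
X=\begin{pmatrix}s&-\tau\\ \tau&s\end{pmatrix},\quad
N=\begin{pmatrix}s&2\tau\\2\tau&-s\end{pmatrix},\quad
X^TNX=\begin{pmatrix}s^3+3s\tau^2&-2\tau^3\\-2\tau^3&-s^3-3s\tau^2\end{pmatrix}.
\]
We have $D=\det Y=1-u^6(s^2+4\tau^2)$ and $Y^{-1}=(I-u^3N)/D$. So the Schur complement $S$ of $Y$ has the entries
\begin{align*}
S_{11}&=z-2us-\frac{s^2+\tau^2-u^3(s^3+3s\tau^2)}{D},\\
S_{22}&=z-2t+1+2us-\frac{s^2+\tau^2+u^3(s^3+3s\tau^2)}{D},\\
S_{12}&=-2u^3\left(\frac{\tau^3}{D}-4\eta^2\tau\right).
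\end{align*}
For $u=0$ we get $S=\diag(Q+t^2,Q+(t-1)^2)$ by \eqref{eq:z}. This proves (1).

For (2), let $p',p''$ be the upper and lower halves of $p_{\eta,u}$ and put $\pi=p'-X^TY^{-1}p''$. The upper half of $B_{\eta,u}^{-1}p_{\eta,u}$ is $S^{-1}\pi$, and $\det B_{\eta,u}=D\det S$. Hence
\[
q^T\adj(B_{\eta,u})p_{\eta,u}=D\,(S_{11}\pi_2-S_{12}\pi_1).
\]
At every point of the chart we have $2u^3\pi_1\to t+3\eta$ and
\[
\pi_2\to y-6\eta t+13\eta^2-s^2-3\tau^2=Q-t^2+10\eta^2
\]
as $u\to0$. Since $\tau^3-4\eta^2\tau=(t-\eta)(t+\eta)(t-3\eta)$, the limit of our form is
\[
(Q+t^2)(Q-t^2+10\eta^2)+(t^2-\eta^2)(t^2-9\eta^2)=(Q+\eta^2)(Q+9\eta^2).
\]
Pointwise convergence of polynomials of bounded degree implies convergence of their coefficients, so (2) follows.

For (3), we first note that $o$ is a positive node. Indeed, $B_{\eta,u}(o)=\diag(1,1,0,0)$, and the linear forms $w+u^3s$, $w-u^3s$, $2u^3\tau$ are independent. To find nine more, we substitute $s=\xi/u$. Then $D=1-u^4\xi^2-4u^6\tau^2$, and the equations $S_{12}=0$ and $S_{11}=S_{22}$ become
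\[
\frac{\tau^3}{D}-4\eta^2\tau=0,\qquad \frac{2\xi^3+6u^2\xi\tau^2}{D}-4\xi+2t-1=0.
\]
They do not involve $y$ and are analytic at $u=0$. For $u=0$ the first equation has the simple roots $t=-\eta,\eta,3\eta$. For each of them $-\frac43<2t-1<0$. The cubic $2\xi^3-4\xi+2t-1$ therefore alternates in sign at $\xi=-2,-1,0,2$, so it has three distinct nonzero real roots. These nine simple solutions $(\xi,t)$ persist for small $u$.

The remaining equation $S_{11}+S_{22}=0$ is of the form $2y=\text{(function of $\xi,t,u$)}$. So we obtain nine simple common zeros of the entries of $S$. At these points $Y\to I$, so they are positive nodes. Finally, the last equation gives $u^2y\to\xi^2$, where $\xi\neq0$ is the limiting root. Hence $u^2\cdot(1,\xi/u,t,y)$ converges to a positive multiple of $o$.
\end{proof}

\subsection{The cubic block}
We return to the coordinates of Section~\ref{subsec:sphere}. For real $u$ and $\lambda$ we put
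\[
C_u=\begin{pmatrix}y&-s&t\\-s&w&-u^2t\\t&-u^2t&s\end{pmatrix},\qquad
c_\lambda=\begin{pmatrix}6\lambda^3s-7\lambda^2t\\-t\\-y\end{pmatrix}.
\]

\begin{lem}\label{lem:cubic}
\leavevmode
\begin{enumerate}
\item At every point with $w=1$ and $s>0$, the matrix $C_0$ is congruent to $\diag\bigl(Q+\frac{s-1}{s}t^2,1,1\bigr)$, and $\det C_0=sQ+(s-1)t^2$.
\item If $C_0$ is singular at such a point, then its kernel is spanned by $v=(s,s^2,-t)^T$, and $c_\lambda^Tv=(t-\lambda s)(t-2\lambda s)(t+3\lambda s)/s$.
\item For $u>0$ the pencil $C_u$ has the four positive nodes $(1,0,0,0)$, $(0,0,0,1)$ and $(u^4,u^2,\pm u,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Schur complement of the lower right submatrix $\diag(1,s)$ of $C_0$ is $y-s^2-t^2/s$, which gives (1). The vector $v$ is the first column of $\adj(C_0)$. On the symmetroid we have $t(y-s^2)=t^3/s$, so $s\cdot c_\lambda^Tv=t^3-7\lambda^2ts^2+6\lambda^3s^3$. This gives (2).

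A complex matrix $aa^T$ of rank one belongs to the span of the pencil $C_u$ if and only if $a_3^2=-a_1a_2$ and $a_3(a_2+u^2a_1)=0$. Up to scaling, the solutions are $(0,1,0)$, $(1,0,0)$ and $(1,-u^2,\pm u)$. They give the four points in (3), where $C_u$ is positive semidefinite. Since $\delta(3)=4$, the intersection with $W$ is transversal.
\end{proof}

\section{The maximal number of nodes}\label{sec:main}
We first choose the circles along which the quartic blocks touch the sphere. In the plane of Section~\ref{subsec:sphere}, consider the open half-strip
\[
\Omega=\{(s,t):\ 1<s<9,\ t>0\}.
\]

\begin{lem}\label{lem:circles}
For every $m$ there are Euclidean circles $E_1,E_1',\ldots,E_m,E_m'$ with the following properties.
\begin{enumerate}
\item The circles $E_j\neq E_j'$ are tangent at a point $o_j\in\Omega$ that lies on none of the other circles.
\item Any two circles with different indices meet transversally in two points. These points belong to $\Omega$ and lie on no third circle.
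\item Every circle meets each of the lines $t=0$, $s=1$ and $s=9$ transversally in two points. These points lie on the boundary of $\Omega$ and are not corners of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The circle with center $(5,4)$ and radius $5$ satisfies (3), and so does every circle close to it. Fix two of its points in $\Omega$ and choose $m$ distinct circles close to it that pass through both. After a small general perturbation we obtain circles $E_1,\ldots,E_m$ that satisfy (2) and (3). Pick $o_j\in E_j\cap\Omega$ outside the other circles, and let $E_j'\neq E_j$ be tangent to $E_j$ at $o_j$ and sufficiently close to $E_j$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq3$. If $n\not\equiv2\pmod4$, then
\[
\smax(n)=\binom{n+1}{3}.
\]
If $n\equiv2\pmod4$, then $\binom{n+1}{3}-n+1\leq\smax(n)\leq\binom{n+1}{3}-1$.
\end{thm}

\begin{proof}
The number $\delta(n)$ is odd for $n\equiv2\pmod 4$, so the upper bounds follow from Facts~\ref{facts:bkk}. For the lower bounds write $n=4m+r$ with $0\leq r\leq3$ and choose circles as in Lemma~\ref{lem:circles}. We form the chain of the following blocks, in the order of their indices.
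\begin{itemize}
\item If $r=3$, the chain starts with $B_0=C_u$ and $p_0=c_\lambda$.
\item For $1\leq j\leq m$ we take the block from Proposition~\ref{prop:quartic} for the circles $E_j,E_j'$, with parameters $\eta_j$ and $u$. We write $\omega_j$ for its form $\omega$.
\item If $r=1$ or $r=2$, we append $B_{m+1}=(s-w)$ with $q_{m+1}=1$ and $p_{m+1}=w$. If $r=2$, we also append $B_{m+2}=(9w-s)$ with $q_{m+2}=1$.
\end{itemize}
The vectors $q_0$ and $p_{m+2}$ do not enter the chain. We will choose the small parameters in the order $\eta_1,\ldots,\eta_m,\lambda,u,\eps$.

\emph{Step 1: The intersection curves for $u=0$.} For $u=0$ the forms $f_j$ do not depend on the parameters. Let $i<k$ be indices such that at least one of the two blocks is a quartic. By a \emph{crossing} of $i$ and $k$ we mean a point of $\Sigma$ where $f_i=f_k=0$. If both blocks are quartics, there are eight crossings, all in $\Omega$. If one block has size one, there are four crossings on $s=1$ or on $s=9$. If $i=0$, there are four crossings on $t=0$ and four on $s=1$.

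Let $x$ be a crossing. It is different from all $o_j$, so $\omega_j(x)>0$ for all $j$. By Lemma~\ref{lem:circles}, Proposition~\ref{prop:quartic}(1) and Lemma~\ref{lem:cubic}(1), the following holds at $x$:
\begin{equation}\label{eq:visible}
\begin{gathered}
\text{$B_i$ and $B_k$ are positive semidefinite of corank one,}\\
\text{and all other $B_j$ are positive definite.}
\end{gathered}
\end{equation}
It then also holds at all real points of $f_i=f_k=0$ in a neighborhood of $x$ that does not depend on the $\eta_j$.

We describe this curve near $x$ in the chart $w=1$. One of the two surfaces has a local equation $Q+e^2=0$, where $e$ cuts out a circle through $x$. For the other surface there are two cases.
\begin{itemize}
\item It belongs to a quartic, or it belongs to the cubic and $t(x)=0$. Then it has a local equation $Q+a^2=0$. Here $a$ cuts out the second circle through $x$, or $a=t\sqrt{(s-1)/s}$, which is real analytic because $s(x)>1$. The functions $Q,e,a$ are local coordinates, and the curve consists of the two branches $a=\pm e$, $Q=-e^2$.
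\item It is a plane, or it belongs to the cubic and $s(x)=1$. Then it has a local equation $h=0$ such that $Q,e,h$ are local coordinates. The curve consists of the single branch $h=0$, $Q=-e^2$.
\end{itemize}
In both cases $e$ is a real coordinate on each branch, and the two surfaces meet transversally along the branch away from $x$. The total number of branches at the crossings of $i$ and $k$ is $16$, $4$ or $12$ in the three situations above. In each situation it equals $r_ir_k$.

\emph{Step 2: Zeros on the branches.} For $1\leq j\leq m$ let
\[
G_j=(Q+\eta_j^2\omega_j^2)(Q+9\eta_j^2\omega_j^2).
\]
On a branch at $x$ this function equals $(e^2-\eta_j^2\omega_j^2)(e^2-9\eta_j^2\omega_j^2)$. Since $\omega_j(x)>0$, for small $\eta_j>0$ it has four simple real zeros on the branch. They are different from $x$ and tend to $x$ as $\eta_j\to0$. So we obtain a set $Z_{ik}^j$ of $4r_ir_k$ real simple common zeros of $f_i,f_k,G_j$, all of which satisfy \eqref{eq:visible}. We choose $\eta_1,\ldots,\eta_m$ one after the other, each so small that on every branch its zeros are closer to the crossing than all earlier ones. Then the sets $Z_{ik}^1,\ldots,Z_{ik}^m$ are pairwise disjoint for every pair $i<k$.

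Suppose that $r=3$ and $i=0$. There are eight branches at crossings with $t=0$, and $t$ is a coordinate on each of them. By Lemma~\ref{lem:cubic}(2), for small $\lambda>0$ the function $p_0^Tv_0$ has three simple real zeros on each of these branches, different from the crossing. This gives a set $Z_{0k}^0$ of $24$ real simple common zeros of $f_0,f_k,p_0^Tv_0$ that satisfy \eqref{eq:visible}. All points of $Z_{0k}^j$ with $j\geq1$ have $t\neq0$. We can therefore take $\lambda$ so small that $p_0^Tv_0$ vanishes at none of them.

\emph{Step 3: Passing to $u>0$.} By Proposition~\ref{prop:quartic}(2) we have $g_j\to G_j$ as $u\to0$. So for small $u>0$ each $Z_{ik}^j$ with $j\geq1$ deforms to a set of $4r_ir_k$ real simple common zeros of $f_i,f_k,g_j$. By B\'ezout's Theorem these are all their common zeros. The sets $Z_{0k}^0$ deform in the same way, where we take the first column of $\adj(C_u)$ as $v_0$. We keep the notation for the deformed sets. By continuity they remain disjoint, $p_0^Tv_0$ has no zero on $Z_{0k}^j$ for $j\geq1$, and \eqref{eq:visible} still holds at all their points.

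The ten positive nodes of a quartic block $B_j$ converge to $o_j$ as $u\to0$. For $u=0$ all other blocks are positive definite at $o_j$, because this point lies in $\Omega$ and on no other circle. The four positive nodes of $B_0$ converge to $(1,0,0,0)$ or $(0,0,0,1)$. These points of $\Sigma$ lie on none of the circles, so all quartic blocks are positive definite there. We now fix $u>0$ so small that the preceding paragraph applies and that each block $B_i$ has $\delta(r_i)$ points satisfying condition (1) of Proposition~\ref{prop:chain}.

\emph{Step 4: Counting.} Let $i<k$ be as in Step~1. We go through the factors of $\varphi_{ik}$ in \eqref{eq:phi} and list simple zeros on the curve $f_i=f_k=0$.
\begin{itemize}
\item The factor $p_i^Tv_i$ has $r_k\binom{r_i+1}{2}$ simple zeros in $Z_{ik}^i$. If $B_i$ is a quartic, this is Lemma~\ref{lem:contact} with $h=f_k$. If $i=0$, these are the $24=4\cdot6$ points found above.
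\item The factor $q_k^Tv_k$ has $r_i\binom{r_k}{2}$ simple zeros. If $B_k$ is a quartic, they lie in $Z_{ik}^k$, by Lemma~\ref{lem:contact} with $h=f_i$. If $r_k=1$, the factor is a unit.
\item For $i<j<k$ and $j\leq m$, the factor $g_j$ has the $r_ir_jr_k$ simple zeros $Z_{ik}^j$.
\end{itemize}
At each of these points only one factor vanishes. Indeed, the sets $Z_{ik}^j$ are disjoint, and on the curve a factor belonging to a quartic block $B_j$ can vanish only in $Z_{ik}^j$. The factor $p_0^Tv_0$ was dealt with in Step~3, and $g_{m+1}=w$ is positive at all our points. Hence all listed points satisfy condition (2) of Proposition~\ref{prop:chain}. Points that belong to different pairs $i<k$, or to single blocks, are distinct, because the sets of blocks that are singular at them are different.

If $r\neq2$, we have accounted for every term of \eqref{eq:count}. So for small $\eps\neq0$ the chain $A_\eps$ has $\delta(n)$ positive nodes. If $r=2$, we have missed the pair $(m+1,m+2)$, which contributes $1$ to \eqref{eq:count}, and the triples $(i,m+1,m+2)$, which contribute $4m$. In that case we get $\delta(n)-(n-1)$ positive nodes. Lemma~\ref{lem:perturb} completes the proof.
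\end{proof}

\begin{cor}\label{cor:all}
Let $n\geq3$. There is a transversal spectrahedral pencil of size $n$ all of whose nodes are real and lie on its spectrahedron if and only if $n\not\equiv2\pmod4$.\qed
\end{cor}

\begin{ex}
For $n=5$ the chain consists of a quartic and a plane. The quartic has ten nodes, and ten more lie near the four points where its two circles meet the plane. This recovers the existence of the extremal quintic in \cite{BKK}. For $n=7$ the chain consists of the cubic and a quartic, and the count is $4+10+24+18=56$. For $n=8$ there are two quartics. Their circles cross in eight points, and the count is $10+10+40+24=84$.
\end{ex}

\begin{rem}\label{rem:odd}
The loss for $n\equiv2\pmod4$ has a geometric source. If $r_1+r_2\equiv2\pmod 4$, then one of the degrees $\binom{r_1+1}{2}$ and $\binom{r_2}{2}$ of the curves $p_1^Tv_1=0$ and $q_2^Tv_2=0$ is odd. A real curve of odd degree meets every real plane in a real point, so it cannot stay close to $\Sigma$. This is a limitation of our construction. We do not know whether it reflects an actual obstruction.
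\end{rem}

\section{Intermediate Values and Eigenvalue Crossings}\label{sec:appl}
\subsection{Intermediate values}
Once the two extreme values of $\sigma$ are available, a wall crossing argument gives the others.

\begin{prop}\label{prop:between}
Let $n\geq4$. Every even number between $0$ and $\smax(n)$ equals $\sigma(A)$ for some transversal spectrahedral pencil $A$ of size $n$.
\end{prop}

\begin{proof}
The conditions $\sigma(A)=0$ and $\sigma(A')=\smax(n)$ hold on nonempty open sets of spectrahedral pencils, so we may take the pair $(A,A')$ to be general. We pass from $A$ to $A'$ by exchanging the four coefficient matrices one at a time. Two consecutive pencils span a general four-plane and intersect in a general two-plane of it. The four-plane meets $W$ in a smooth curve $\Gamma$ of matrices of corank exactly two. The semidefinite ones form a union of connected components of $\Gamma(\R)$.

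The projection $\Gamma\to\pp^1$ from the general two-plane is simply branched: each fiber contains at most one ramification point, and this point has index two. Its fibers are the intersections of $W$ with the three-planes containing the two-plane, and all but finitely many of these three-planes give transversal pencils. As we move along $\pp^1(\R)$, the number of semidefinite points in the fiber therefore changes in steps of two. So every even value between $0$ and $\smax(n)$ is attained by a transversal pencil. If the value is positive, then the pencil has a positive node and is spectrahedral.
\end{proof}

\begin{cor}
Let $n\geq4$ and $n\not\equiv2\pmod4$. There is a transversal spectrahedron of degree $n$ with exactly $\sigma$ nodes on its boundary if and only if $\sigma$ is even and $0\leq\sigma\leq\binom{n+1}{3}$.\qed
\end{cor}

\subsection{Eigenvalues and numerical ranges}
An affine two-parameter family of real symmetric $n\times n$ matrices has at most $\delta(n)$ isolated eigenvalue crossings, since these are isolated points of a linear section of $W$. See \cite{FPPV} for a local version of this bound. We can now attain it with crossings of the lowest eigenvalue alone.

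\begin{cor}\label{cor:ground}
Let $n\geq3$ and $n\not\equiv2\pmod4$. There are real symmetric $n\times n$ matrices $H_0,H_1,H_2$ such that $H_0+aH_1+bH_2$ has a multiple eigenvalue for exactly $\binom{n+1}{3}$ points $(a,b)\in\R^2$. At each of these points the smallest eigenvalue is double and all others are simple.
\end{cor}

\begin{proof}
Take $A$ as in Corollary~\ref{cor:all}. The cone of all $x\in\R^4$ with $A(x)$ positive semidefinite is pointed. It is not polyhedral, because a symmetroid with isolated singularities is irreducible. So it has an interior point $x$ outside the cone generated by the positive nodes. There is a linear form $\ell$ that vanishes at $x$ and is positive at all positive nodes. Extend $x$ to a basis $x,b_1,b_2$ of $\ker\ell$ and choose $b_0$ with $\ell(b_0)=1$. After a congruence we have $A(x)=I$, and we put $H_i=A(b_i)$.

A number $\mu$ is a multiple eigenvalue of $H_0+aH_1+bH_2$ if and only if $A$ has corank at least two at $b_0+ab_1+bb_2-\mu x$. Since $\ell$ is positive there, this vector is then a positive node. So $\mu$ is the smallest eigenvalue and has multiplicity two. Conversely, every positive node arises in this way. As $\mu$ is determined by $(a,b)$, distinct nodes give distinct points $(a,b)$.
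\end{proof}

The \emph{joint numerical range} of $H_0,H_1,H_2$ is the convex set of all points $(\tr\rho H_0,\tr\rho H_1,\tr\rho H_2)$, where $\rho$ is a positive semidefinite hermitian matrix of trace one. For $n=4$, the relation between its faces and the nodes of symmetroids is discussed in \cite{PSSWZ}.

\begin{cor}
The joint numerical range of the matrices constructed in Corollary~\ref{cor:ground} has exactly $\binom{n+1}{3}$ proper exposed faces of positive dimension. All of them are elliptic discs.
\end{cor}

\begin{proof}
The face on which a linear functional $(\alpha_0,\alpha_1,\alpha_2)\neq0$ is minimal is the joint numerical range of the compressions of the $H_i$ to the lowest eigenspace of $\sum_i\alpha_iH_i$. This eigenspace is a line, except in the $\delta(n)$ directions given by the positive nodes. There it is a plane, and the compressions together with the identity span all real symmetric $2\times2$ matrices. So the face is affinely isomorphic to the disc of real positive semidefinite $2\times2$ matrices of trace one. The joint numerical range is three-dimensional because $I,H_0,H_1,H_2$ are linearly independent, so distinct directions give distinct discs.
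\end{proof}

\section{Open Questions}
The following problems remain.
\begin{enumerate}
\item Is $\smax(n)=\binom{n+1}{3}-1$ for $n\equiv2\pmod4$ and $n\geq6$? For $n=6$, Theorem~\ref{thm:main} leaves the values $30$, $32$ and $34$. In view of Remark~\ref{rem:odd}, couplings of higher rank may be needed.
\item Which pairs $(\rho,\sigma)$ occur, where $\rho$ is the total number of real nodes? Necessary conditions are given in \cite{BKK}. Are they sufficient for all $n\geq4$?
\item A general pencil of hermitian $n\times n$ matrices in five homogeneous variables has $n^2(n^2-1)/12$ complex points of corank two. How many of them can be semidefinite?
\end{enumerate}

\end{document}
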